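\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Hyp}{\mathfrak{H}^3}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Ia}{\mathfrak{a}}
\newcommand{\Ib}{\mathfrak{b}}
\newcommand{\Imm}{\mathfrak{m}}
\newcommand{\In}{\mathfrak{n}}
\newcommand{\Ip}{\mathfrak{p}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\up}[1]{{}^{#1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
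\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[First Betti numbers beyond the exponent $2/3$]{On congruence hyperbolic 3-manifolds with first Betti number beyond the exponent $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the cohomology classes which quadratic base change produces on congruence subgroups in quaternion algebras, uniformly in the ground field. As an application we show that an arithmetic lattice $\Gamma\subset\SL_2(\bbC)$, defined over a field with a subfield of index two, has a tower of normal congruence subgroups $\Gamma_i$ of index $V_i$ such that
\[ b_1(\Gamma_i)\;\geq\; V_i^{\,\frac23+\frac{\log 2}{9\log\log V_i}}. \]
Kionke and Schwermer obtained the exponent $1/2$ for a smaller class of lattices. By varying the field we also construct closed congruence hyperbolic $3$-manifolds $M$ of arbitrarily large injectivity radius with $b_1(M)\geq\vol(M)^{2/3+1/400}$.
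\end{abstract}

\maketitle

\section{Introduction}

\subsection{The first Betti number in congruence towers}
Let $\Gamma$ be a lattice in $\SL_2(\bbC)$ and let $\Gamma_1\supset\Gamma_2\supset\dots$ be normal subgroups of finite index $V_i$ with trivial intersection. L\"uck's approximation theorem \cite{Lueck} gives $b_1(\Gamma_i)=o(V_i)$. For arbitrary subgroups little more can be said. Using the work of Agol and Wise, Friedl \cite{Friedl} constructed towers, normal in their first member, in which $b_1$ exceeds any given sublinear function of the index.

For congruence subgroups of an arithmetic lattice the cohomology is governed by automorphic forms, and the largest possible rate of growth is unknown. Upper bounds which save a power are available in $p$-adic towers, by Calegari and Emerton \cite{CE}. As for lower bounds in the compact case, Xue \cite{Xue} reached every exponent below $1/3$ for manifolds defined by quadratic forms. Dunfield and Ramakrishnan \cite{DR} reached every exponent below $1/2$ in a particular non-normal tower. Kionke and Schwermer \cite{KS} used the Lefschetz number of a Galois involution to obtain congruence towers with
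\begin{equation}\label{eqKS}
  b_1(\Gamma_i)\gg V_i^{1/2}
\end{equation}
for a class of lattices recalled below.

The exponent $2/3$ is a natural threshold for this problem. It is the exponent which the cusps provide for Bianchi groups \cite{KS}. It appears in Rohlfs' lower bound for Bianchi groups of growing discriminant \cite{Rohlfs}. It is also what a rough count of base change forms suggests, and we claim no novelty for that observation. Our aim is to show that the threshold can be passed: by an unbounded factor within a commensurability class, and by a power if the class is allowed to vary.

\subsection{The manifolds under consideration}
Let $E$ be a number field with exactly one complex place, and let $D$ be a quaternion algebra over $E$ which ramifies at all real places. The complex place embeds the norm one group $D^1=\SL_1(D)$ into $\SL_2(\bbC)$. An arithmetic subgroup $\Gamma\subset D^1$ then acts on hyperbolic space $\Hyp$ with finite covolume, and the quotient is compact if and only if $D$ is a division algebra. By a \emph{congruence subgroup} of $\Gamma$ we mean its intersection with a compact open subgroup of the finite adelic points of $\SL_1(D)$.

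Suppose that $E$ is a quadratic extension of a field $F$, which is then totally real. Kionke and Schwermer distinguish two cases: either (I) the algebra $D$ is obtained from a quaternion algebra over $F$ by extension of scalars, or (II) it is not. They prove \eqref{eqKS} in case (I), with $\Gamma_i$ normal in $\Gamma_1$. We treat both cases at once.

\subsection{The main results}

\begin{theorem*}
Let $E$ be a number field with exactly one complex place which has a subfield of index two. Let $D$ be any quaternion algebra over $E$ ramified at all real places, and let $\Gamma\subset\SL_1(D)$ be an arithmetic group. There is a decreasing sequence of torsion-free normal congruence subgroups $\Gamma_i\subset\Gamma$, cofinal among all congruence subgroups, such that
\[
  b_1(\Gamma_i)\;\geq\; V_i^{\,\frac23+\frac{\log 2}{9\log\log V_i}},\qquad V_i=[\Gamma:\Gamma_i],
\]
for all $i$.
\end{theorem*}

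In particular $b_1(\Gamma_i)/V_i^{2/3}$ eventually exceeds every power of $\log V_i$. We also show that for every $\alpha$ with $1/2<\alpha\leq 2/3$ the group $\Gamma$ has a congruence tower, in general not normal, with exact order of growth $b_1(\Gamma_i)\asymp V_i^{\alpha}$ (Theorem \ref{thmPrescribed}).

The exponent in the theorem still tends to $2/3$. One might therefore expect a bound $b_1(M)\ll_\epsilon\vol(M)^{2/3+\epsilon}$ for all congruence arithmetic hyperbolic $3$-manifolds. This is false.

\begin{theorem*}
There is a sequence of closed congruence arithmetic hyperbolic $3$-manifolds $M_i$, with injectivity radius tending to infinity, such that
\[ b_1(M_i)\;\geq\;\vol(M_i)^{\frac23+\frac1{400}}. \]
\end{theorem*}

The fields of definition of the $M_i$ have unbounded degree. We do not know whether the exponent $2/3+\epsilon$ is an upper bound within a single commensurability class. We prove a matching upper bound only for the part of the cohomology which comes from base change. For this part, and for normal congruence subgroups of level prime to a fixed finite set, the constant $(\log2)/9$ is best possible (Theorem \ref{thmUpper}).

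Both theorems follow from one inequality, Theorem \ref{thmLower}. Following Labesse and Schwermer \cite{LS}, we obtain cohomology classes from base change and the Jacquet--Langlands correspondence; for Bianchi groups such classes were counted in \cite{FGT}. Let $\In$ be a squarefree ideal of $F$ with norm $N$ and with $\omega$ prime factors. Up to twist there are roughly $N^2$ automorphic representations over $F$ of weight two and full level $\In$. After base change each contributes roughly $N^2$ classes to a principal congruence subgroup of index about $N^6$. However, the central character of a base change factors through the norm. Consequently, for each prime of $F$ dividing $\In$ separately, the local element $-1$ acts trivially on all these classes. They descend to a group whose index is smaller by the factor $2^{\omega}$.

For a fixed field, $2^\omega$ is at most $N^{O(1/\log\log N)}$. In a class field tower with many primes of small norm it is a power of $N$. The idea of using such towers to turn a gain of the first kind into a power is taken from OpenAI's disproof of the Erd\H{o}s unit distance conjecture, in the form given by Sawin \cite{Sawin}. The towers are built by the method of Hajir, Maire and Ramakrishna \cite{HMR}. We pass to fields with one complex place by means of Pisot numbers, as Belolipetsky and Lubotzky do in \cite{BL}.

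\subsection{Outline}
Section \ref{secGroups} introduces the algebras and the congruence subgroups. In Section \ref{secBC} we define the base change part of the cohomology and bound it from below. Section \ref{secEstimates} bounds it from above; the lower bounds do not depend on that section. In Section \ref{secTowers} we construct the towers, and in Section \ref{secLarge} we let the field vary. The purely local statements are collected in Section \ref{secLocal}.

\specialsection*{Notation}

\subsection*{} (1) For a number field $k$ we write $\cO_k$ for its ring of integers, $d_k$ for the absolute value of its discriminant, and $k^\times_+$ for the group of elements which are positive at all real places. We put $\wh A=A\otimes_\bbZ\wh\bbZ$. A superscript $1$ denotes the elements of reduced norm one.

\subsection*{} (2) For a non-zero ideal $\Ia\subseteq\cO_k$ we put $\N(\Ia)=|\cO_k/\Ia|$ and $\varphi(\Ia)=|(\cO_k/\Ia)^\times|$. The number of prime ideals dividing $\Ia$ is $\omega(\Ia)$. For fixed $k$, the prime ideal theorem and Mertens' theorem give
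\begin{equation}\label{eqMaxOrder}
 \omega(\Ia)\leq(1+o(1))\frac{\log y}{\log\log y},\qquad \frac{\N(\Ia)}{\varphi(\Ia)}\ll\log\log y
\end{equation}
as $y\to\infty$, uniformly for $\N(\Ia)\leq y$.

\subsection*{} (3) Cuspidal representations are understood to be infinite-dimensional, also for division algebras. The finite part of $\tau$ is $\tau_f$. The \emph{parameter} of a local representation is the two-dimensional representation of the Weil group which underlies its Langlands parameter.

\section{Quaternion algebras and congruence subgroups}\label{secGroups}

\subsection{}\label{subsecData}
Throughout, $F$ is a totally real field of degree $d$, and $E/F$ is a quadratic extension with exactly one complex place. We write $\sigma$ for its non-trivial automorphism and $\varepsilon$ for its quadratic Hecke character. The quaternion algebra $D$ over $E$ ramifies at all real places. For $d=1$ it may be the matrix algebra.

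Choose a finite set $S$ of finite places of $F$ with $|S|\equiv d \bmod 2$, which contains all places lying below a finite ramified place of $D$. Let $B$ be the totally definite quaternion algebra over $F$ whose finite ramified places are those in $S$, and let $\calM\subset B$ be a maximal order. We do not require $D\cong B\otimes_FE$.

Let $\Lambda\subset D$ be an Eichler order whose level is the product of those primes above $S$ at which $D$ splits. Fix representatives $g_1,\dots,g_h$ of the finite set $D^\times\backslash\wh D^\times/\wh\Lambda^\times$, and define the orders $\Lambda_j=D\cap g_j\wh\Lambda g_j^{-1}$.

\subsection{Congruence subgroups}
An ideal $\In\subseteq\cO_F$ is called \emph{admissible} if it is squarefree and its prime factors are odd, outside $S$, and unramified in $E$. For such an ideal put
\[
 \Gamma_j[\In]=\{\,\gamma\in\Lambda_j^1 \mid \gamma\equiv\pm1 \bmod \Ip\Lambda_j \text{ for every prime $\Ip\mid\In$ of $F$}\,\}.
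\]
The sign may depend on $\Ip$. Thus $\Gamma_j[\In]$ is the preimage of a central subgroup of order $2^{\omega(\In)}$ in $\SL_2(\cO_E/\In\cO_E)$. It is normal in $\Lambda_j^1$, and
\begin{equation}\label{eqIndex}
 [\Lambda_j^1:\Gamma_j[\In]]\leq 2^{-\omega(\In)}\N(\In)^6.
\end{equation}

\subsection{}\label{subsecAdelic}
We attach to $\In$ the compact open groups
\begin{align*}
 U_0&=\{\,x\in\wh\calM^\times\mid x\equiv1\bmod\In\wh\calM\,\},\\
 U&=\{\,x\in\wh\Lambda^\times\mid x\equiv\pm1\bmod\Ip\wh\Lambda\text{ for every }\Ip\mid\In\,\}.
\end{align*}
The group $U$ is normal in $\wh\Lambda^\times$. Since $D$ splits at the complex place, $D^1$ is dense in $\wh D^1$ by strong approximation. Hence $\wh D^1\cap g_jUg_j^{-1}$ is the closure of $\Gamma_j[\In]$.

Let $X_F$ and $X_E$ be the character groups of the finite groups
\[
 F_+^\times\backslash\wh F^\times/\nrd(U_0)\quad\text{and}\quad E_+^\times\backslash\wh E^\times/\nrd(U).
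\]
We regard their elements as Hecke characters of finite order. The first quotient is the narrow ray class group modulo $\In$. So $X_F$ consists of the characters of finite order which are tame at the primes dividing $\In$ and unramified at all other finite places.

\section{Base change classes in the cohomology}\label{secBC}

\subsection{} We use the following results on automorphic forms.

\smallskip
\noindent(A) \emph{The Jacquet--Langlands correspondence} \cite{JL}. Let $A$ be a quaternion algebra over a number field. Its cuspidal representations occur with multiplicity one. They correspond bijectively, $\tau^A\leftrightarrow\tau$, to the cuspidal representations of $\GL_2$ which are in the discrete series wherever $A$ ramifies. The correspondence commutes with twists and is the identity at split places. At a finite ramified place, $\eta\circ\nrd$ corresponds to the twist of the Steinberg representation by $\eta$. At a real ramified place, the trivial representation corresponds to the discrete series $\delta_2$ of weight two with trivial central character.

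\smallskip
\noindent(B) \emph{Base change} \cite{Langlands}. A cuspidal representation $\tau$ of $\GL_2$ over $F$ has a base change $\tau_E$, whose local Langlands parameters are the restrictions of those of $\tau$. Its central character is that of $\tau$ composed with $\N_{E/F}$, and $(\tau\otimes\eta)_E=\tau_E\otimes(\eta\circ\N_{E/F})$. It is cuspidal unless $\tau$ is automorphically induced from a Hecke character of $E$. If $\tau_E\cong\tau'_E$ is cuspidal, then $\tau'$ is $\tau$ or $\tau\otimes\varepsilon$.

\smallskip
\noindent(C) \emph{Self-twists} \cite{LL}. For a cuspidal representation $\tau$ of $\GL_2$ over any number field, there are at most four Hecke characters $\chi$ with $\tau\otimes\chi\cong\tau$.

\smallskip
We say that $\tau$ over $F$ has \emph{weight two} if all its archimedean components are $\delta_2$. A cuspidal representation $\Pi$ for $D$ has \emph{weight two} if it is trivial at the real places and is the base change of $\delta_2$ at the complex place. The latter is the principal series attached to the characters $z/|z|$ and $|z|/z$. Both notions are stable under twists of finite order.

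\smallskip
\noindent(D) \emph{Cohomology} (\cite{BW}, and \cite{Harder} if $D$ splits). For a compact open subgroup $J\subset\wh D^\times$ put $Y_J=D^\times\backslash(\Hyp\times\wh D^\times/J)$. The cuspidal subspace of $H^1(Y_J,\bbC)$ is $\bigoplus_\Pi\Pi_f^J$, where $\Pi$ runs through the cuspidal representations of weight two.

\subsection{The base change part}\label{subsecBCpart}
By strong approximation and the norm theorem of Hasse--Schilling--Maass, the reduced norm identifies the set of components of $Y_J$ with $E_+^\times\backslash\wh E^\times/\nrd(J)$. The component through $g\in\wh D^\times$ is the quotient of $(D^1\cap gJg^{-1})\backslash\Hyp$ by a finite group. Its cohomology therefore injects into that of the group $D^1\cap gJg^{-1}$.

Let $\calH$ be the direct limit of the spaces $H^1(D^1\cap K,\bbC)$ over the compact open subgroups $K\subset\wh D^1$. It is a smooth representation of $\wh D^1$ with $\calH^K=H^1(D^1\cap K,\bbC)$. For $\Pi$ of weight two, restriction to the component through $1$ defines a $\wh D^1$-equivariant map $r:\Pi_f\to\calH$. The restriction of a class $\xi$ to the component through $g$ is $r(g\xi)$. Twisting by a character of finite order multiplies a class by a locally constant function which equals $1$ on the component through $1$. Hence it does not change the image $r(\Pi_f)$.

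\begin{definition}
Let $\calH_\bc$ be the sum of the spaces $r(\tau^D_{E,f})$, where $\tau$ runs through those cuspidal representations of weight two over $F$ for which $\tau_E$ is cuspidal and transfers to $D$. For an arithmetic group $\Gamma\subset D^1$ with closure $\overline\Gamma\subset\wh D^1$ we put
\[ b_1^\bc(\Gamma)=\dim\calH_\bc^{\overline\Gamma}. \]
\end{definition}

Since $\Gamma$ has finite index in $D^1\cap\overline\Gamma$, we have $b_1^\bc(\Gamma)\leq b_1(\Gamma)$. The number $b_1^\bc$ does not decrease when we pass to a subgroup of finite index.

\subsection{Counting forms over $F$}
For the rest of this section we fix an admissible ideal $\In$ and use the notation of \ref{subsecAdelic}. Let $\calP$ be the set of cuspidal representations $\tau$ of weight two over $F$ which transfer to $B$ and satisfy $(\tau_f^B)^{U_0}\neq0$. Such a $\tau$ is an unramified twist of the Steinberg representation at the places in $S$. Its parameter is tame at the primes dividing $\In$ (Lemma \ref{lemLocalDim}), and it is unramified at all other finite places. Put
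\[ \mu(\In)=(8\pi^2)^{-d}\,d_F^{3/2}\,\N(\In)^3. \]

\begin{lemma}\label{lemMass}
We have $\sum_{\tau\in\calP}\dim(\tau^B_f)^{U_0}\geq(2\mu(\In)-1)\,|X_F|$.
\end{lemma}
\begin{proof}
Consider the space of functions on the finite set $Y_0=B^\times\backslash\wh B^\times/U_0$. It is the direct sum of the spaces $(\tau_f^B)^{U_0}$ for $\tau\in\calP$ and the lines spanned by $\eta\circ\nrd$ for $\eta\in X_F$. So we must show that $|Y_0|\geq2\mu(\In)|X_F|$.

For $x\in B^\times\backslash\wh B^\times/\wh\calM^\times$ put $\calM_x=B\cap x\wh\calM x^{-1}$ and $e_x=[\calM_x^\times:\cO_F^\times]$. Let $h_F$ be the class number of $F$. Eichler's mass formula \cite[Ch.~26]{Voight} reads
\[
 \sum_x e_x^{-1}=2\,(4\pi^2)^{-d}\,\zeta_F(2)\,d_F^{3/2}\,h_F\prod_{\Ip\in S}(\N(\Ip)-1).
\]
Let $u$ be the order of the image of $\cO_F^\times$ in $(\cO_F/\In)^\times$. The fibre of $Y_0$ over $x$ is the quotient of $\GL_2(\cO_F/\In)$ by the image of $\calM_x^\times$, and this image has order at most $ue_x$. Moreover,
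\[
 |\GL_2(\cO_F/\In)|=\varphi(\In)\N(\In)^3\prod_{\Ip\mid\In}(1-\N(\Ip)^{-2})\geq\varphi(\In)\N(\In)^3\zeta_F(2)^{-1}.
\]
It follows that
\[
 |Y_0|\geq2\,(4\pi^2)^{-d}\,d_F^{3/2}\,\N(\In)^3\cdot h_F\varphi(\In)u^{-1}.
\]
The last factor is the order of the ordinary ray class group modulo $\In$, which is at least $2^{-d}|X_F|$.
\end{proof}

\subsection{Passing to $E$}

\begin{lemma}\label{lemTransfer}
Let $\tau\in\calP$ and $\chi\in X_E$. Then $\tau_E\otimes\chi$ is cuspidal and transfers to a representation $\Pi$ of weight two for $D$, and
\[ \dim\Pi_f^U\geq\varphi(\In)\dim(\tau_f^B)^{U_0}. \]
\end{lemma}
\begin{proof}
A representation induced from $E$ has no discrete series component at a place which splits in $E$, and none of its components is a twist of the Steinberg representation. If $d\geq2$, some real place of $F$ splits in $E$. If $d=1$, the set $S$ is not empty. In both cases $\tau$ is not induced from $E$, so $\tau_E$ is cuspidal.

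At the real places $\tau_E$ is $\delta_2$, and above $S$ it is an unramified twist of the Steinberg representation. Hence $\Pi$ exists by (A), and it has weight two.

Since $\chi\circ\nrd$ is trivial on $U$, we may assume $\chi=1$. Both dimensions are products over the finite places $v$ of $F$. If $v\nmid\In$, both local factors equal $1$. For $v\in S$ this holds because an unramified twist of the Steinberg representation has a line of Iwahori-fixed vectors, and corresponds to an unramified character of the local division algebra. If $v\mid\In$, we apply Lemma \ref{lemLocalBC}(1).
\end{proof}

\begin{lemma}\label{lemFibres}
The fibres of the map $(\tau,\chi)\mapsto\tau_E\otimes\chi$ on $\calP\times X_E$ have at most $16\,|X_F|$ elements.
\end{lemma}
\begin{proof}
Consider the fibre over a representation $\Theta$. If $(\tau,\chi)$ lies in it, then $\up{\sigma}\Theta\cong\Theta\otimes(\up{\sigma}\chi/\chi)$, since $\tau_E$ is $\sigma$-invariant. By (C), the character $\up{\sigma}\chi/\chi$ takes at most four values on the fibre.

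Fix $(\tau,\chi)$ in the fibre, and let $(\tau',\chi')$ be an element with the same value. Then $\chi/\chi'$ is $\sigma$-invariant. By Hilbert's Theorem 90 for idele classes it equals $\eta\circ\N_{E/F}$ for a Hecke character $\eta$ of $F$, necessarily of finite order. Thus $\tau'_E\cong(\tau\otimes\eta)_E$. After replacing $\eta$ by $\eta\varepsilon$ if necessary, (B) gives $\tau'\cong\tau\otimes\eta$.

The parameters of $\tau$ and $\tau'$ are both tame at the primes dividing $\In$ and both unramified at the other finite places. The same is therefore true of $\eta$, that is, $\eta\in X_F$. This leaves at most $|X_F|$ choices for $\tau'$. For each of them there are at most four choices for $\chi'$, again by (C).
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thmLower}
For every admissible ideal $\In$ there is an index $j$ such that
\[
 b_1^\bc(\Gamma_j[\In])\;\geq\;\tfrac1{16}\,\bigl(2\mu(\In)-1\bigr)\,\varphi(\In).
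\]
\end{theorem}
\begin{proof}
Let $H\subseteq H^1(Y_U,\bbC)$ be the direct sum of the spaces $\Pi_f^U$, taken over the distinct representations $\Pi$ obtained in Lemma \ref{lemTransfer}. The three lemmas give
\[
 \dim H\geq\frac{|X_E|}{16\,|X_F|}\,\varphi(\In)\sum_{\tau\in\calP}\dim(\tau_f^B)^{U_0}
 \geq\frac{|X_E|}{16}\,\bigl(2\mu(\In)-1\bigr)\,\varphi(\In).
\]
The space $Y_U$ has $|X_E|$ components. Each passes through an element $g\in g_j\wh\Lambda^\times$ for some $j$, and then $\wh D^1\cap gUg^{-1}$ is the closure of $\Gamma_j[\In]$. By \ref{subsecBCpart}, the restriction of $H$ to this component has dimension at most $b_1^\bc(\Gamma_j[\In])$. Hence $\dim H\leq|X_E|\max_jb_1^\bc(\Gamma_j[\In])$.
\end{proof}

\section{Estimates from above}\label{secEstimates}

\subsection{} We begin with a counterpart of Lemma \ref{lemMass}.

\begin{lemma}\label{lemUpperCount}
Let $K_0\subseteq\SL_2(\wh\cO_F)$ be an open subgroup of index $I$. Then
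\[ \sum_\tau\dim\tau_f^{K_0}\ll_F I, \]
where $\tau$ runs through the cuspidal representations of weight two over $F$, modulo twists of finite order.
\end{lemma}
\begin{proof}
Take finitely many of the $\tau$ and a finite-dimensional subspace $A_\tau\subseteq\tau_f^{K_0}$ for each. Let $J$ be the product of $K_0$ with a principal congruence subgroup of $\GL_2(\wh\cO_F)$ which fixes all the $A_\tau$ pointwise. The Hilbert modular variety of level $J$ has $k=|F_+^\times\backslash\wh F^\times/\det J|$ components. By (C), each $\tau$ has at least $k/4$ distinct twists by characters of this group of order $k$. So the holomorphic cusp forms of weight two and level $J$ span a space of dimension at least $\frac k4\sum_\tau\dim A_\tau$.

On the other hand, the cusp forms on one component inject into $H^d(\Delta,\bbC)$, where $\Delta=\SL_2(F)\cap gK_0g^{-1}$ for some $g\in\GL_2(\wh F)$. We may choose $g$ such that $\Delta$ has index at most $I$ in one of finitely many Hilbert modular groups. These groups are of type $FP_\infty$, so $\dim H^d(\Delta,\bbC)\ll_F I$. The space of cusp forms thus has dimension $\ll_F kI$.
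\end{proof}

\subsection{Normal congruence subgroups}
Let $\Gamma\subset D^1$ be an arithmetic group. Let $\Sigma$ be a finite set of finite places of $F$ which contains $S$, the divisors of $30$ and the places ramified in $E$. We take $\Sigma$ so large that
\[ \overline\Gamma=K_\Sigma\times\prod_{w\nmid\Sigma}\Lambda_w^1 \]
with a compact open group $K_\Sigma$ at the places above $\Sigma$.

For an ideal $\Ia\subseteq\cO_E$ prime to $\Sigma$, the group $\Gamma$ maps onto $\SL_2(\cO_E/\Ia)$. Given a subgroup $Z$ of the centre $\prod_{w\mid\Ia}\{\pm1\}$, let $\Gamma(\Ia,Z)$ be its preimage. By Klingenberg's description of the normal subgroups of $\SL_2$ over a local ring \cite{Klingenberg}, these are all the normal congruence subgroups of level prime to $\Sigma$.

\begin{theorem}\label{thmUpper}
As $V=[\Gamma:\Gamma(\Ia,Z)]$ tends to infinity,
\[
 b_1^\bc(\Gamma(\Ia,Z))\;\leq\;V^{\,\frac23+\frac{\log2+o(1)}{9\log\log V}}.
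\]
\end{theorem}
\begin{proof}
Write $\Ia=\Imm\Ib$, where $\Imm$ is the ideal of $\cO_F$ of largest norm which divides $\Ia$. Put $M=\N(\Imm)$, so that $\N(\Ia)=M^2\N(\Ib)$. The norm from $E$ to $F$, taken at the places dividing $\Imm$, defines a homomorphism $\nu:Z\to\prod_{v\mid\Imm}\{\pm1\}$. Its kernel has order at most $2^{\omega(\Imm)+\omega(\Ib)}\leq2^{\omega(\Imm)}\N(\Ib)$. Therefore
\begin{equation}\label{eqVlower}
 V=\frac{|\SL_2(\cO_E/\Ia)|}{|Z|}\gg\frac{M^6\N(\Ib)^2}{2^{\omega(\Imm)}|\nu(Z)|}.
\end{equation}
As $|\nu(Z)|\leq2^{\omega(\Imm)}$, this implies $\N(\Ia)\ll V$ and $M\leq V^{1/6+o(1)}$.

Let $K$ be the closure of $\Gamma(\Ia,Z)$. Let $K_0\subseteq\SL_2(\wh\cO_F)$ consist of the elements which reduce into $\nu(Z)$ modulo $\Imm$ and which lie, for $v\in\Sigma$, in the group $K_{0,v}$ of Lemma \ref{lemLocalBad}. Here that lemma is applied to groups $K_w$ whose product is contained in $K_\Sigma$. The index of $K_0$ is $\ll M^3/|\nu(Z)|$.

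Suppose that $\Pi=\tau_E^D$ has a non-zero $K$-fixed vector. By Lemma \ref{lemLocalBC}(2), for each $v\notin\Sigma$ the component $\tau_v$ has a vector fixed by the principal congruence subgroup of $\SL_2(\cO_{F,v})$ of level $\Imm$. In particular $-1$ acts trivially on $\tau_v$ if also $v\nmid\Imm$. The central character of $\Pi$ is trivial on $Z$, so by (B) that of $\tau$ is trivial on $\nu(Z)$. Lemmas \ref{lemLocalBC}(2) and \ref{lemLocalBad} now give
\[
 \dim\tau_f^{K_0}\geq\varphi(\Imm),\qquad\dim\Pi_f^K\ll\N(\Ia)\prod_{\mathfrak P\mid\Ia}(1+\N(\mathfrak P)^{-1}).
\]
By \eqref{eqMaxOrder}, the ratio of the second dimension to the first is $\ll M\N(\Ib)(\log\log V)^2$.

The representation $\calH_\bc$ is a quotient of the direct sum of the $\tau^D_{E,f}$, with $\tau$ taken modulo twists of finite order. Hence Lemma \ref{lemUpperCount} and \eqref{eqVlower} yield
\[
 b_1^\bc(\Gamma(\Ia,Z))\ll\frac{M^4\N(\Ib)}{|\nu(Z)|}(\log\log V)^2\ll2^{2\omega(\Imm)/3}\,V^{2/3}(\log\log V)^2.
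\]
Finally, \eqref{eqMaxOrder} gives $\omega(\Imm)\leq(\frac16+o(1))\log V/\log\log V$.
\end{proof}

\section{Application to towers of hyperbolic 3-manifolds}\label{secTowers}

\subsection{Assumptions}\label{subsecAssumptions}
Let $\Gamma\subset D^1$ be an arithmetic group. We call a normal congruence subgroup $\Gamma'\subset\Gamma$ \emph{small} if it is torsion-free, has index at least $16$, and lies in every $\Lambda_j^1$. Every congruence subgroup contains a small one, since the normal core of a congruence subgroup is again a congruence subgroup.

Fix a small subgroup $\Gamma'$ and put $C=[\Gamma:\Gamma']$. Let $\Sigma$ be a finite set of primes of $F$ which contains $S$, the even primes and the primes ramified in $E$. As $\Gamma$ is finitely generated, we can take $\Sigma$ so large that at every other prime the completions of the $\Lambda_j$ coincide and contain $\Gamma$.

Let $\In_x$ be the product of all primes of $F$ outside $\Sigma$ of norm at most $x$. The group
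\[ \Delta_x=\Gamma'\cap\Gamma_j[\In_x] \]
does not depend on $j$, and it is a normal congruence subgroup of $\Gamma$. Write $N=\N(\In_x)$ and $\omega=\omega(\In_x)$. The prime ideal theorem and Mertens' theorem give
\[ \log N\sim x,\qquad\omega\sim x/\log x,\qquad\varphi(\In_x)\gg N/\log x. \]
From \eqref{eqIndex} and Theorem \ref{thmLower} we obtain, for large $x$,
\begin{equation}\label{eqDelta}
 [\Gamma:\Delta_x]\leq C\,2^{-\omega}N^6,\qquad b_1(\Delta_x)\geq b_1^\bc(\Delta_x)\gg N^4/\log x.
\end{equation}

\subsection{Normal towers}

\begin{corollary}\label{corDelta}
Put $V=[\Gamma:\Delta_x]$. For all sufficiently large $x$,
\[ b_1^\bc(\Delta_x)\geq V^{\,\frac23+\frac{\log2}{9\log\log V}}. \]
\end{corollary}
\begin{proof}
For large $x$ we have $16\leq V\leq N^6$ and $6\log N\geq ex$. Clearly $\log N\leq\omega\log x$. The function $\log t/\log\log t$ increases for $t\geq16$, so
\[
 \frac{\log V}{9\log\log V}\leq\frac{6\log N}{9\log(6\log N)}\leq\frac{2\omega}{3}\cdot\frac{\log x}{1+\log x}.
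\]
Together with the first inequality in \eqref{eqDelta} this gives
\[
 V^{2/3}\,2^{\frac{\log V}{9\log\log V}}\leq C^{2/3}N^4\,2^{-\frac{2\omega}{3(1+\log x)}}=o(N^4/\log x).
\]
The claim follows from the second inequality in \eqref{eqDelta}.
\end{proof}

In particular, the constant in Theorem \ref{thmUpper} is attained for the group $\Gamma'$.

\begin{maintheorem}
Let $E$ be a quadratic extension of a totally real number field, and assume that $E$ has exactly one complex place. Let $D$ be a quaternion algebra over $E$ ramified at all real places, and let $\Gamma\subset\SL_1(D)$ be an arithmetic group. There is a decreasing sequence of torsion-free normal congruence subgroups $\Gamma_i\subset\Gamma$ such that
\[
 \dim H^1(\Gamma_i,\bbC)\;\geq\;V_i^{\,\frac23+\frac{\log2}{9\log\log V_i}},\qquad V_i=[\Gamma:\Gamma_i],
\]
for all $i$. Every congruence subgroup of $\Gamma$ contains some $\Gamma_i$; in particular $\bigcap_i\Gamma_i=\{1\}$.
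\end{maintheorem}
\begin{proof}
Put $\Gamma_0=\Gamma$. Given $\Gamma_{i-1}$, choose a small subgroup $\Gamma'$ inside $\Gamma_{i-1}\cap(1+i!\,\Lambda)$. Let $\Gamma_i$ be one of the groups $\Delta_x\subseteq\Gamma'$ to which Corollary \ref{corDelta} applies.
\end{proof}

\begin{remark}
For $D=M_2(E)$ the group $\Gamma$ is commensurable with a Bianchi group. All classes constructed here are cuspidal, so the Main Theorem holds for the cuspidal cohomology. The bound $b_1\gg V^{2/3}$ given for these groups in \cite{KS} comes from the boundary. Lower bounds for the cuspidal cohomology by means of Lefschetz numbers can be found in \cite{ST}.
\end{remark}

\subsection{Towers with a prescribed exponent}

\begin{theorem}\label{thmPrescribed}
Let $\Gamma$ be as in the Main Theorem. There is a constant $\kappa$ with the following property. For every $\alpha$ with $1/2<\alpha\leq2/3$ there is a decreasing sequence of torsion-free congruence subgroups $\Gamma_i\subset\Gamma$ with trivial intersection such that
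\[ [\Gamma:\Gamma_i]^\alpha\leq b_1(\Gamma_i)\leq\kappa\,[\Gamma:\Gamma_i]^\alpha \]
for all $i$.
\end{theorem}
\begin{proof}
We keep the notation of \ref{subsecAssumptions}. Choose a prime $p\geq5$ which splits completely in $E$, and a place $w\mid p$. For $p$ large, the closure of $\Gamma'$ has $K=\Lambda_w^1\cong\SL_2(\bbZ_p)$ as its direct factor at $w$. Add the primes above $p$ to $\Sigma$. Then every $\Delta_x$ is dense in $K$.

Let $K^1(m)\subseteq K$ be the principal congruence subgroup of level $p^m$, and let $T\subset K$ be the torus of Lemma \ref{lemTorus}. Denote by $\Delta_x(m)$ and $\Delta_{x,n}$ the preimages in $\Delta_x$ of $K^1(m)$ and of $TK^1(n)$. For $n\geq1$ we have $[\Delta_x:\Delta_{x,n}]=(p-1)p^{2n-1}$.

Calegari and Emerton \cite[Thm.~3.4]{CE} prove that, if the ambient real group has no discrete series, the Betti numbers at level $p^m$ in a principal congruence tower of $p$-adic dimension $\ell$ are $O(p^{(\ell-1)m})$. In our case this says $b_1(\Delta_x(m))\ll_xp^{2m}$. Decompose $H^1(\Delta_x(n),\bbC)=\bigoplus_{m=0}^nW_m$, where $W_m$ is the sum of the irreducible $K$-subrepresentations of level $m$. Then $W_m$ lies in $H^1(\Delta_x(m),\bbC)$, so Lemma \ref{lemTorus} gives $\dim W_m^T\ll_xp^m$. Consequently
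\[ b_1(\Delta_{x,n})=\sum_{m=0}^n\dim W_m^T\ll_xp^n. \]

Put $R(x,n)=b_1(\Delta_{x,n})/[\Gamma:\Delta_{x,n}]^\alpha$. For fixed $x$ it tends to $0$ as $n\to\infty$, because $\alpha>1/2$. For fixed $n$ it tends to infinity with $x$, by \eqref{eqDelta} and because $\alpha\leq2/3$. Further, $R(x,n)\leq p^2R(x,n+1)$, since $b_1$ does not decrease in a finite cover.

Start with $x_0=n_0=1$. Choose $x_i\geq x_{i-1}+1$ with $R(x_i,n_{i-1})\geq1$. Let $n_i\geq n_{i-1}$ be the largest integer with $R(x_i,n_i)\geq1$. Then $R(x_i,n_i)<p^2$, so the groups $\Gamma_i=\Delta_{x_i,n_i}$ satisfy the inequalities with $\kappa=p^2$. If $\gamma$ lies in all of them, then $\gamma^2\equiv1$ modulo infinitely many primes. Hence $\gamma^2=1$, and $\gamma=1$ because $\Gamma'$ is torsion-free.
\end{proof}

\section{The case of fields of large degree}\label{secLarge}

\subsection{} We now use the explicit dependence of Theorem \ref{thmLower} on $F$. The numerical choices have not been optimized.

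Let $Q$ be the set of the $200$ odd primes $\ell\leq1229$. Let $P$ be the set of primes $p$ with $1229<p<10^5$. There are $9592$ primes below $10^5$, so $|P|=9391$. We use the bound $\sum_{p\leq y}\log p<y$ for $y\leq10^8$ from \cite[Thm.~18]{RS}. The next lemma is an instance of the construction in \cite{HMR}; compare also \cite{Sawin}.

\begin{lemma}\label{lemFields}
There are totally real fields $F$ of arbitrarily large even degree $d$ such that $\log d_F\leq615\,d$ and such that at least $d/2$ primes of $F$ lie above each $p\in P$.
\end{lemma}
\begin{proof}
Let $G$ be the Galois group of the maximal totally real pro-$2$ extension of $\bbQ$ unramified outside $Q$. The prime discriminants $\pm\ell$ with $\ell\in Q$ are not all positive, so $G$ has generator rank $|Q|-1=199$. By Shafarevich's bound \cite[Ch.~11]{Koch}, its relation rank is at most its generator rank.

The inertia groups at the primes $\ell\in Q$ are tame, hence procyclic. Divide $G$ by the closed normal subgroup generated by the square of an inertia generator for each $\ell\in Q$ and the square of a Frobenius element for each $p\in P$. Squares lie in the Frattini subgroup, so the quotient still has generator rank $199$. Its relation rank is at most
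\[ 199+200+9391=9790<199^2/4. \]
A non-trivial finite $2$-group of generator rank $n$ has relation rank greater than $n^2/4$, by the theorem of Golod and Shafarevich \cite[Ch.~7]{Koch}. The quotient is therefore infinite.

Let $F\neq\bbQ$ be the field corresponding to one of its finite quotients. The degree $d$ is a power of $2$. Each $p\in P$ is unramified in $F$ with residue degree at most $2$. Each $\ell\in Q$ is tame with ramification index at most $2$. Hence $\log d_F\leq\frac d2\sum_{\ell\in Q}\log\ell\leq615\,d$.
\end{proof}

\begin{lemma}\label{lemPisot}
Let $F$ be totally real of degree $d\geq2$. There is an $a\in\cO_F$ which is negative at exactly one real place and satisfies $|\N_{F/\bbQ}(a)|\leq2^dd_F^{1/2}$. The field $E=F(\sqrt a)$ has exactly one complex place, and $d_E\leq8^dd_F^{5/2}$.
\end{lemma}
\begin{proof}
By Minkowski's theorem on linear forms there is a non-zero $\theta\in\cO_F$ whose conjugates satisfy $|\theta_1|\leq d_F^{1/2}$ and $|\theta_i|<1$ for $i\geq2$. Its norm is a non-zero integer, so after a change of sign $\theta_1>1$. Take $a=1-\theta$. The relative discriminant of $E/F$ divides $4a$, whence $d_E\leq4^dd_F^2\,|\N_{F/\bbQ}(a)|$.
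\end{proof}

\subsection{A gain in the exponent}

\begin{theorem}\label{thmLarge}
There are closed congruence arithmetic hyperbolic $3$-manifolds $M$ of arbitrarily large injectivity radius such that
\[ b_1(M)\geq\vol(M)^{\frac23+\frac1{400}}. \]
\end{theorem}
\begin{proof}
Take $F$ as in Lemma \ref{lemFields}, and $a$ and $E$ as in Lemma \ref{lemPisot}. Let $D$ be the division algebra over $E$ ramified exactly at the $2d-2$ real places. As $d$ is even, we may take $S=\emptyset$ in \ref{subsecData}. The orders $\Lambda_j$ are then maximal.

\emph{The level.} Let $\In$ be the product of the primes of $F$ above $P$ which do not divide $a$. This ideal is admissible. We have $\log|\N_{F/\bbQ}(a)|\leq309\,d$ and $\log1229>7$, so fewer than $45\,d$ primes have been left out. Write $N=\N(\In)$ and $\omega=\omega(\In)$. Then
\begin{equation}\label{eqLevel}
 4650\,d\leq\omega\leq9391\,d,\qquad\log N\leq10^5d,\qquad\log\frac N{\varphi(\In)}\leq\frac{\omega}{1229}\leq8\,d.
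\end{equation}
Since $N\geq1229^\omega$, we also have $\mu(\In)\geq1$. Choose $j$ as in Theorem \ref{thmLower} and put $M=\Gamma_j[\In]\backslash\Hyp$. This space is compact.

\emph{The injectivity radius.} Let $\gamma\neq\pm1$ be an element of $\Gamma_j[\In]$ with reduced trace $t$. Then $t^2-4$ lies in $\In\cO_E$, and it is non-zero because $D$ is a division algebra. So its absolute norm is at least $N^2$. At each real place $|t^2-4|\leq4$, since $D$ ramifies there. Hence $|t^2-4|\geq4^{1-d}N$ at the complex place. This bound exceeds $4$ and tends to infinity with $d$. Thus $\gamma$ is loxodromic, $M$ is a manifold, and its injectivity radius tends to infinity with $d$.

\emph{The Betti number.} Theorem \ref{thmLower} gives $b_1(M)\geq\mu(\In)\varphi(\In)/16$. We have $16\leq4^d$ and $\log(32\pi^2)<6$, so \eqref{eqLevel} yields
\begin{equation}\label{eqBetti}
 \log b_1(M)\geq\tfrac32\log d_F+4\log N-14\,d.
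\end{equation}

\emph{The volume.} The covolume of $\Lambda_j^1$ is $d_E^{3/2}\zeta_E(2)(4\pi^2)^{1-2d}$ by \cite[Thm.~11.1.3]{MR}. This is at most $d_E^{3/2}$, because $\zeta_E(2)\leq\zeta(2)^{2d}$. So \eqref{eqIndex} gives $\vol(M)\leq d_E^{3/2}2^{-\omega}N^6$. We insert the bound for $d_E$ and use $\log8<3$ and $\frac23\omega\log2\geq2148\,d$. The result is
\begin{equation}\label{eqVolume}
 \tfrac23\log\vol(M)\leq\tfrac52\log d_F+4\log N-2145\,d.
\end{equation}
As $\log d_F\leq615\,d$, it follows that $\log\vol(M)\leq6\log N\leq6\cdot10^5d$. Subtracting \eqref{eqVolume} from \eqref{eqBetti}, we obtain
\[
 \log b_1(M)-\tfrac23\log\vol(M)\geq2131\,d-\log d_F\geq1516\,d\geq\tfrac1{400}\log\vol(M).\qedhere
\]
\end{proof}

\section{Appendix: Local calculations}\label{secLocal}

\subsection{} Let $k$ be a $p$-adic field whose residue field has $q$ elements. Let $K(m)$ be the principal congruence subgroup of $\GL_2(k)$ whose level is the $m$-th power of the maximal ideal, and put $K^1(m)=K(m)\cap\SL_2(k)$. We write $W^r$ for the ramification subgroups of the Weil group in the upper numbering.

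The following lemma is standard. Its first assertion is the preservation of depth by the local Langlands correspondence \cite{BH}. For the second see \cite{Casselman}.

\begin{lemma}\label{lemLocalDim}
Let $\tau$ be an infinite-dimensional irreducible smooth representation of $\GL_2(k)$, and let $m\geq1$. Then $\tau^{K(m)}\neq0$ if and only if the parameter of $\tau$ is trivial on $W^r$ for all $r>m-1$. In this case
\[ q^m(1-q^{-1})\leq\dim\tau^{K(m)}\leq q^m(1+q^{-1}). \]
\end{lemma}

In the next two lemmas $v$ is a finite place of $F$ with residue cardinality $q$. The representation $\tau$ is the component at $v$ of a cuspidal representation whose base change is cuspidal and transfers to $D$. For $w\mid v$ we write $\Pi_w$ for the component of the transfer.

\subsection{The unramified case}

\begin{lemma}\label{lemLocalBC}
Assume that $v$ is odd, outside $S$, and unramified in $E$.
\begin{enumerate}
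\item The element $-1\in F_v^\times$ acts trivially on $\bigotimes_{w\mid v}\Pi_w$, and
\[ \prod_{w\mid v}\dim\Pi_w^{K(1)}\geq(q-1)\dim\tau^{K(1)}. \]
\item Let $m\geq0$ and $w\mid v$. If $\Pi_w^{K^1(m)}\neq0$, then $\tau^{K^1(m)}\neq0$. Both spaces are then lines if $m=0$. If $m\geq1$, they satisfy the dimension bounds of Lemma \ref{lemLocalDim} for $E_w$ and $F_v$ respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The central character of $\bigotimes_w\Pi_w$ factors through the norm of $E\otimes_FF_v$ over $F_v$, and $-1$ has norm $1$. Now let $n=\dim\tau^{K(1)}$. We may assume $n\neq0$, so that $q-1\leq n\leq q+1$. If $v$ splits, the product is $n^2\geq(q-1)n$. If $v$ is inert, the parameter of $\Pi_w$ is tame. By Lemma \ref{lemLocalDim} the dimension is then at least $q^2-1\geq(q-1)n$.

(2) Twists do not affect the assertion. Let $m\geq1$. Since $v$ is odd, we may twist $\tau$ so that its central character is tame, and then so is that of $\Pi_w$. The group $K(m)$ is generated by $K^1(m)$ and its scalar elements. Hence $K(m)$ and $K^1(m)$ have the same fixed vectors in both representations. The groups $W^r$ do not change in an unramified extension, so Lemma \ref{lemLocalDim} gives the claim.

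Let $m=0$. The group $K(0)$ acts on the $K^1(0)$-fixed vectors through the determinant. So a representation has such a vector precisely if one of its twists is unramified. The twisting character is unique on the units, so the fixed space is a line. This happens if and only if the Langlands parameter has no monodromy and is scalar on inertia. That condition is unaffected by an unramified extension.
\end{proof}

\subsection{The remaining places}

\begin{lemma}\label{lemLocalBad}
Let $w\mid v$ be arbitrary, and let $K_w\subset D_w^1$ be compact and open. Then $\dim\Pi_w^{K_w}$ is bounded independently of $\tau$. There is an open subgroup $K_{0,v}\subseteq\SL_2(\cO_{F,v})$, independent of $\tau$, such that $\Pi_w^{K_w}\neq0$ implies $\tau^{K_{0,v}}\neq0$.
\end{lemma}
\begin{proof}
The restriction of $\Pi_w$ to $D_w^1$ has length at most $[E_w^\times:E_w^{\times2}]$. By Bernstein \cite{Bernstein}, the dimension of the space of $K_w$-fixed vectors is bounded over all irreducible smooth representations of $D_w^1$. This proves the first claim.

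For the second we may shrink $K_w$ and assume $K_w=J\cap D_w^1$, with $J$ compact and open in $D_w^\times$. The group $J$ acts on $\Pi_w^{K_w}$ through the reduced norm. So if this space is non-zero, some twist $\Pi_w\otimes\chi$ has a $J$-fixed vector, and therefore has bounded depth. Let $\phi$ be the parameter of $\tau$. Then $\phi\otimes\chi$ is trivial on the ramification group $W^r$ of $F_v$, where $r$ depends only on $J$ and is so large that $W^r$ lies in the Weil group of $E_w$.

If $E_w=F_v$, put $\eta=\chi$. Otherwise note that $\phi$ is the scalar $\chi^{-1}$ on the normal subgroup $W^r$. Hence $\up{\sigma}\chi=\chi$ on the image $A$ of $W^r$ in $E_w^\times$, which is open. Thus $\chi$ is trivial on $\{\up{\sigma}x/x\mid x\in A\}$, a subgroup of finite index in the norm one group of $E_w/F_v$. It follows that $\chi=\chi_0\cdot(\eta\circ\N_{E_w/F_v})$, with $\chi_0$ in a finite set depending only on $r$. Enlarge $r$ so that all these $\chi_0$ are trivial on $W^r$.

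In both cases $\phi\otimes\eta$ is trivial on $W^r$. By Lemma \ref{lemLocalDim} we can take $K_{0,v}=K^1(m)$ for any $m\geq r+1$.
\end{proof}

\subsection{Vectors fixed by a torus}
Let $p\geq5$ and $K=\SL_2(\bbZ_p)$. The \emph{level} of an irreducible smooth representation of $K$ is the least $m\geq0$ such that it is trivial on $K^1(m)$. Let $R$ be the ring of integers of the unramified quadratic extension of $\bbQ_p$. Identify $M_2(\bbZ_p)$ with $\operatorname{End}_{\bbZ_p}(R)=R\oplus Rc$, where $c$ is the conjugation $x\mapsto\bar x$.

\begin{lemma}\label{lemTorus}
Put $T=R^\times\cap K$. If $\rho$ is an irreducible representation of $K$ of level $m\geq1$, then $\dim\rho^T\leq2$ and $\dim\rho\geq\frac12(p-1)p^{m-1}$.
\end{lemma}
\begin{proof}
The map $x+yc\mapsto x+\bar yc$ is an anti-automorphism of $M_2(\bbZ_p)$. If $y=p^nu$ with $u\in R^\times$, then conjugation by $\bar u$ also sends $x+yc$ to $x+\bar yc$. So the map preserves every double coset of $R^\times$ in $\GL_2(\bbZ_p)$. By Gelfand's criterion, the locally constant functions on $\GL_2(\bbZ_p)/R^\times=K/T$ form a multiplicity-free representation of $\GL_2(\bbZ_p)$. The centre acts trivially, and together with $K$ it generates a subgroup of index two. Hence $\rho$ occurs at most twice, which means $\dim\rho^T\leq2$.

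Let $s=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$. The conjugates of $s^{p^{m-1}}$ generate $K^1(m-1)/K^1(m)$, so $\rho(s)$ has an eigenvalue of order $p^m$. Since $s$ is conjugate in $K$ to $s^{n^2}$ for every $n$ prime to $p$, the operator $\rho(s)$ has at least $\frac12(p-1)p^{m-1}$ distinct eigenvalues.
\end{proof}

\end{document}
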